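\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}{Example}[section]
\newtheorem{rem}{Remark}[section]

\def\O{{\mathcal O}}
\def\F{{\mathcal F}}
\def\I{{\mathcal I}}
\def\C{{\mathcal C}}
\def\Z{{\mathbb Z}}
\def\comp{{\mathbb C}}
\def\KK{{\rm K}}
\def\diag{\operatorname{diag}}
\def\cst{{C${}^*$}}

\begin{document}
\title[Dimension groups and full corners]{Dimension groups for self-similar
maps and full corners in the cores of the associated $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Kajiwara and Watatani that the
dimension group for the tent map is $\Z[t]$, with the canonical endomorphism
acting as multiplication by $t$. The point is that each finite core is the
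unitization of an algebra which contains the preceding finite core as a full
corner. The proof uses no matrix representation, no six-term exact sequence
and no classification of traces. With one further ingredient, we show that the
dimension group for a self-similar map with $d$ branched points,
$1\le d<\infty$, is a free $\Z[t]$-module of rank $d$.
\end{abstract}

\section{Introduction}

Krieger \cite{Kr} attached to a topological Markov shift an ordered group with
an automorphism, called its dimension group, and Matsumoto \cite{Ma} studied
the corresponding invariant for subshifts. Kajiwara and Watatani associated a
Cuntz--Pimsner algebra $\O_\gamma$ with a self-similar map $\gamma$ in
\cite{KW1}, and determined the traces and the ideals of its core in \cite{KW2}
and \cite{KW3}. In \cite{KW4} they defined the dimension group for $\gamma$ as
the $\KK_0$-group of the core, equipped with a canonical endomorphism $\beta$.
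Their main theorem identifies it for the tent map: as an abstract group it is
$\Z[t]$, and $\beta$ is multiplication by $t$. In particular $\beta$ need not
be surjective.

The proof in \cite{KW4} realizes the finite cores $\F^{(n)}$ as algebras of
matrix valued functions and decomposes their singular fibers. It then computes
an exponential map and the connecting matrices of an inductive system, and
identifies the limit by means of the discrete traces of \cite{KW2}.

In this paper we replace all of these steps by two observations. First,
$\beta$ is induced by an isomorphism of $\F^{(n)}$ onto a full corner of an
ideal of $\F^{(n+1)}$. Second, for the tent map this ideal has codimension
one. Therefore
\[
 \KK_0(\F^{(n+1)})=\Z\cdot[1]\oplus\beta\bigl(\KK_0(\F^{(n)})\bigr),
\]
and the theorem follows by induction. We never compute the inclusion
$\F^{(n)}\subset\F^{(n+1)}$, because the bases obtained in this way are
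already nested. The vanishing of $\KK_1$ and the range of the Hutchinson
trace, both found in \cite{KW4}, come out at the same time.

The ingredients have a history. Corner endomorphisms of a core go back to
Cuntz \cite{Cu}; see also Paschke \cite{Pa}. The analysis of a core through
ideals Morita equivalent to the coefficient algebra is due to Pimsner
\cite{Pi} and Katsura \cite{Ka}. That a function acts compactly exactly when
it vanishes at the branched points was shown in \cite{KW1}, and we reprove the
form of this that we need. The projections which form our basis already appear
in \cite{KW4}. Among related computations, Schafhauser \cite{Sc} determines
the K-theory of the crossed product by the gauge action when the left action
is by compact operators, which excludes branched points. Hume \cite{Hu}
determines the K-theory of the whole Cuntz--Pimsner algebra of a rational
function.

The paper is arranged as follows. Section 2 fixes the notation. Section 3
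contains the whole proof for the tent map. Section 4, on which that proof does
not depend, treats every self-similar map with a finite non-empty branch set,
including the Sierpinski gasket.

\section{Self-similar maps and the cores}

Let $K$ be a compact metric space with more than one point. A self-similar map
on $K$ is a family $\gamma=(\gamma_0,\dots,\gamma_{N-1})$, $N\ge2$, of
injective contractions of $K$, with Lipschitz constants less than $1$, whose
images cover $K$. Its branch set is
\[
 B_\gamma=\{\,\gamma_i(c)\mid c\in K,\ \gamma_i(c)=\gamma_j(c)
 \text{ for some } j\ne i\,\}.
\]
Put $A={\rm C}(K)$ and $X={\rm C}(\C_\gamma)$, where
$\C_\gamma=\{(\gamma_j(y),y)\mid y\in K,\ 0\le j<N\}$. For $\xi\in X$ write
$\xi_j(y)=\xi(\gamma_j(y),y)$. Then $X$ is a \cst-correspondence over $A$ with
\[
 (a\xi b)_j=(a\circ\gamma_j)\,\xi_j\,b,\qquad
 (\xi|\eta)=\sum_{j=0}^{N-1}\overline{\xi_j}\,\eta_j .
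\]
We write $\phi(a)\zeta=a\zeta$ and $\theta_{\xi,\eta}\zeta=\xi(\eta|\zeta)$.

The Cuntz--Pimsner algebra $\O_\gamma$ of $X$ \cite{Pi,KW1} is generated by a
unital copy of $A$ and elements $S_\xi$, depending linearly on $\xi\in X$. We
use only the relations
\[
 S_\xi^*S_\eta=(\xi|\eta),\qquad aS_\xi b=S_{a\xi b},\qquad
 a=S_\xi S_\xi^*\ \text{ whenever }\ \phi(a)=\theta_{\xi,\xi}.
\]
In particular $\|S_\xi\|=\|\xi\|$. The finite core $\F^{(n)}$ is the
\cst-subalgebra which is the closed linear span of $A$ and the products
\[
 S_{\xi^1}\cdots S_{\xi^k}S_{\eta^k}^*\cdots S_{\eta^1}^*,\qquad 1\le k\le n .
\]
Thus $\F^{(0)}=A$. The core $\F^{(\infty)}=\overline{\bigcup_n\F^{(n)}}$ is
the fixed point algebra of the gauge action.

Let $u\in X$ be the constant function $N^{-1/2}$. Then $S=S_u$ is an isometry.
Put
\[
 \delta(T)=STS^*\quad(T\in\F^{(\infty)}),\qquad \beta=\delta_* .
\]
The map $\beta$ on $\KK_0(\F^{(\infty)})$ is the canonical endomorphism of
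\cite{KW4}. Any other isometry $W$ of gauge degree one gives the same map,
since $WS^*$ lies in the core and conjugates $STS^*$ to $WTW^*$. As in the
main theorem of \cite{KW4}, we compute the dimension group as an abstract
group with endomorphism, and do not describe its positive cone.

\begin{exam}[tent map]
Let $K=[0,1]$, $\gamma_0(y)=y/2$ and $\gamma_1(y)=1-y/2$, so that
$B_\gamma=\{1/2\}$. The first coordinate identifies $\C_\gamma$ with $[0,1]$,
and hence $X$ with ${\rm C}[0,1]$. Then $\phi(a)$ is pointwise multiplication
by $a$, and
\begin{align}
 (\eta|\zeta)(y)&=(\overline\eta\zeta)(y/2)+(\overline\eta\zeta)(1-y/2),
 \label{eq:inner}\\
 (\theta_{\xi,\eta}\zeta)(x)&=\xi(x)\bigl((\overline\eta\zeta)(x)
 +(\overline\eta\zeta)(1-x)\bigr). \label{eq:theta}
\end{align}
The Hutchinson measure is Lebesgue measure. The corresponding tracial state
$\tau^{(\infty)}$ on the core \cite{KW2} is given by
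\begin{equation}\label{eq:trace}
 \tau^{(\infty)}(S_\xi S_\eta^*)=2^{-n}\int_0^1(\eta|\xi)(y)\,dy
 \qquad(\xi,\eta\in X^{\otimes n}),
\end{equation}
where $S_{\xi^1\otimes\dots\otimes\xi^n}=S_{\xi^1}\cdots S_{\xi^n}$.
\end{exam}

Besides the basic properties of K-theory \cite{RLL}, we need its Morita
invariance in the following standard form (\cite{Br}, \cite[Proposition
1.2]{Pa}). Let $e$ be a projection in a separable \cst-algebra $\I$ which is
\emph{full}, that is, $\I e\I$ spans a dense subspace of $\I$. Then the
inclusion $e\I e\subset\I$ induces isomorphisms on $\KK_0$ and $\KK_1$.

\section{Calculation of the dimension group for the tent map}

For $0\le n\le\infty$, with the convention $\infty+1=\infty$, put
\[
 \I^{(n+1)}=\overline{\rm span}\,
 \{\,S_\xi TS_\eta^*\mid \xi,\eta\in X,\ T\in\F^{(n)}\,\}.
\]
The first lemma holds for every self-similar map.

\begin{lemma}\label{lem:corner}
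The space $\I^{(n+1)}$ is an ideal of $\F^{(n+1)}$, and
$\F^{(n+1)}=A+\I^{(n+1)}$. The homomorphism $\delta:\F^{(n)}\to\I^{(n+1)}$
induces isomorphisms on $\KK_0$ and $\KK_1$.
\end{lemma}

\begin{proof}
By the relations, $\I=\I^{(n+1)}$ is a \cst-algebra which is invariant under
multiplication by $A$ on either side. By definition $A+\I$ is dense in
$\F^{(n+1)}$. Hence $\I$ is an ideal, and $A+\I$ is closed, being the sum of a
\cst-subalgebra and a closed ideal. The projection $e=SS^*\in\I$ satisfies
\[
 e\,(S_\xi TS_\eta^*)\,e=\delta\bigl((u|\xi)\,T\,(\eta|u)\bigr),\qquad
 S_\xi TS_\eta^*=(S_\xi TS^*)\,e\,(SS_\eta^*).
\]
By the first identity, the injective homomorphism $\delta$ maps $\F^{(n)}$
onto $e\I e$. By the second, $e$ is full in $\I$.
\end{proof}

\begin{lemma}\label{lem:unit}
For the tent map, $\F^{(n+1)}=\comp1\oplus\I^{(n+1)}$ as a vector space. That
is, $\F^{(n+1)}$ is obtained from $\I^{(n+1)}$ by adjoining a unit.
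\end{lemma}

\begin{proof}
Suppose that $a\in A$ is non-negative and vanishes on $[0,1/2]$ or on
$[1/2,1]$, and put $\xi=\sqrt a\in X$. Then $\xi(x)\xi(1-x)=0$ for all $x$.
So \eqref{eq:theta} gives $\theta_{\xi,\xi}=\phi(a)$, and
$a=S_\xi S_\xi^*\in\I^{(n+1)}$. Such functions span
$\{a\in A\mid a(1/2)=0\}$. Hence $\F^{(n+1)}=\comp1+\I^{(n+1)}$ by Lemma
\ref{lem:corner}.

It remains to see that $1\notin\I^{(n+1)}$. Choose $\zeta^k\in X$ of norm one,
vanishing for $|x-1/2|\ge1/k$, with $\zeta^k(1-x)=-\zeta^k(x)$. For every
$\eta\in X$, \eqref{eq:inner} and the continuity of $\eta$ at $1/2$ show that
\[
 (\eta|\zeta^k)(y)=\overline{\bigl(\eta(y/2)-\eta(1-y/2)\bigr)}\,\zeta^k(y/2)
 \longrightarrow0
\]
uniformly in $y$. Thus $S_\eta^*S_{\zeta^k}\to0$, and so $TS_{\zeta^k}\to0$
for every $T\in\I^{(n+1)}$. This fails for $T=1$, since $\|S_{\zeta^k}\|=1$.
\end{proof}

\begin{thm}[Kajiwara--Watatani \cite{KW4}]\label{thm:tent}
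Let $\F^{(\infty)}$ be the core for the tent map, and put $p_k=S^kS^{*k}$ for
$k\ge0$. Then $t^k\mapsto[p_k]$ defines an isomorphism of groups
\[
 \Z[t]\cong\KK_0(\F^{(\infty)}),
\]
under which $\beta$ is multiplication by $t$. In particular $\beta$ is the
unilateral shift on $\Z^\infty$ and is not surjective. Moreover
$\KK_1(\F^{(\infty)})=0$ and
$\tau^{(\infty)}_*(\KK_0(\F^{(\infty)}))=\Z[\frac12]$.
\end{thm}

\begin{proof}
Adjoining a unit adds the summand $\Z\cdot[1]$ to $\KK_0$ and leaves $\KK_1$
unchanged. So Lemmas \ref{lem:corner} and \ref{lem:unit} give
$\KK_1(\F^{(n)})\cong\KK_1(\F^{(n+1)})$ and an isomorphism
\[
 \Z\oplus\KK_0(\F^{(n)})\longrightarrow\KK_0(\F^{(n+1)}),\qquad
 (m,x)\longmapsto m[p_0]+\delta_*(x).
\]
For $\F^{(0)}={\rm C}[0,1]$, the group $\KK_1$ is zero and $\KK_0$ has the
basis $[p_0]$. Since $\delta(p_k)=p_{k+1}$, induction shows that
$\KK_1(\F^{(n)})=0$ and that $[p_0],\dots,[p_n]$ is a basis of
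$\KK_0(\F^{(n)})$.

The inclusion $\F^{(n)}\subset\F^{(n+1)}$ sends $p_k$ to $p_k$. By the
continuity of K-theory, $\KK_1(\F^{(\infty)})=0$ and $\{[p_k]\}_{k\ge0}$ is a
basis of $\KK_0(\F^{(\infty)})$. Finally $\beta[p_k]=[p_{k+1}]$, and
$\tau^{(\infty)}(p_k)=2^{-k}$ by \eqref{eq:trace}.
\end{proof}

\section{Dimension groups for finite branch sets}

\subsection{General calculation}
Now let $\gamma$ be any self-similar map for which $B_\gamma$ is finite. We
assume neither the open set condition nor the remaining parts of Assumption B
of \cite{KW4}. Write $\F=\F^{(\infty)}$ and $\I=\I^{(\infty)}$. For $\xi\in X$
let $\hat\xi$ be the column with entries $\xi_0,\dots,\xi_{N-1}\in A$, so that
$\hat\xi^*\hat\eta=(\xi|\eta)=S_\xi^*S_\eta$.

Call a non-negative $a\in A$ \emph{small} if
$(a\circ\gamma_i)(a\circ\gamma_j)=0$ for all $i\ne j$. For such $a$, put
$\xi(x,y)=\sqrt{a(x)}$. Then $\hat\xi\hat\xi^*$ is diagonal and
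$\theta_{\xi,\xi}=\phi(a)$, so that
\begin{equation}\label{eq:small}
 \hat\xi\hat\xi^*=\diag(a\circ\gamma_j)_j,\qquad a=S_\xi S_\xi^*\in\I .
\end{equation}

\begin{lemma}\label{lem:quotient}
We have $A\cap\I={\rm C}_0(K\setminus B_\gamma)$, and this is the closed span
of the small functions. Hence restriction to $B_\gamma$ extends to a
surjective homomorphism $\varepsilon:\F\to{\rm C}(B_\gamma)$ with kernel $\I$.
\end{lemma}

\begin{proof}
If $x\notin B_\gamma$, then $(x,x)$ lies outside the compact set
$\{(\gamma_i(y),\gamma_j(y))\mid y\in K,\ i\ne j\}$. So every non-negative
function supported near $x$ is small. Small functions vanish on $B_\gamma$,
and a partition of unity shows that their closed span is
${\rm C}_0(K\setminus B_\gamma)$. This lies in $\I$ by \eqref{eq:small}.

Conversely, let $a\in A\cap\I$ and $b=\gamma_i(c)=\gamma_j(c)$ with $i\ne j$.
The set $C_\gamma=\bigcup_l\gamma_l^{-1}(B_\gamma)$ is finite. The space $K$
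has no isolated point, since each point lies in arbitrarily small injective
images of $K$. So there are $f_k\in A$ of norm one which vanish on $C_\gamma$
and outside the ball of radius $1/k$ about $c$. Define $\zeta^k\in X$ by
$\zeta^k_i=f_k$, $\zeta^k_j=-f_k$ and $\zeta^k_l=0$ otherwise. This is well
defined because the $N$ pieces of $\C_\gamma$ meet only over $C_\gamma$. For
$\eta\in X$ we have $\eta_i(c)=\eta_j(c)$, so $(\eta|\zeta^k)\to0$. Since
$a\in\I$, it follows that $aS_{\zeta^k}\to0$. On the other hand
$(a-a(b))\zeta^k\to0$ and $\|\zeta^k\|=\sqrt2$. Hence $a(b)=0$. The last
assertion follows from $\F=A+\I$.
\end{proof}

The further ingredient is a left inverse of $\beta$. It comes from a one-step
form of the matrix representation of \cite{KW3}, analogous to the matrix
recursions of Nekrashevych \cite{Ne}.

\begin{lemma}\label{lem:lambda}
There is a unital $*$-homomorphism $\lambda:\F\to M_N(\F)$ with
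\[
 \lambda(a)=\diag(a\circ\gamma_j)_j\quad(a\in A),\qquad
 \lambda(S_\xi TS_\eta^*)=\hat\xi\,T\,\hat\eta^*\quad(T\in\F).
\]
The induced endomorphism $\lambda_*$ of $\KK_i(\F)$, $i=0,1$, satisfies
$\lambda_*\beta={\rm id}$. For each $x\in\KK_i(\F)$ there is $m$ such that
$\lambda_*^m(x)\in\Z\cdot[1]$ if $i=0$, and $\lambda_*^m(x)=0$ if $i=1$.
\end{lemma}

\begin{proof}
For $\xi^1,\dots,\xi^r\in X$, the row $v=(S_{\xi^1},\dots,S_{\xi^r})$ and the
$N\times r$ matrix $\hat v=(\hat\xi^1,\dots,\hat\xi^r)$ satisfy
$v^*v=\hat v^*\hat v=:G$. Hence
\[
 \|vTv^*\|=\|G^{1/2}TG^{1/2}\|=\|\hat vT\hat v^*\|\qquad(T\in M_r(\F)).
\]
So the second formula defines an isometric linear map on $\I$. It is a
$*$-homomorphism because $\hat\eta^*\hat\xi=S_\eta^*S_\xi$. The two formulas
agree on $A\cap\I$ by \eqref{eq:small} and Lemma \ref{lem:quotient}, and
$\lambda(a)\hat\xi=\widehat{a\xi}$. Therefore they define a $*$-homomorphism
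on $\F=A+\I$.

We have $\lambda(\delta(T))=\hat uT\hat u^*$, where $\hat u$ is a unit vector
of $\comp^N$. Thus $\lambda_*\beta={\rm id}$.

Since $\lambda(\F^{(n+1)})\subset M_N(\F^{(n)})$, some power of $\lambda_*$
carries $x$ into the image of $\KK_i(A)$. If $w$ is a projection or a unitary
in a matrix algebra over $A$, then
\[
 \lambda_*^m[w]=\sum_{j_1,\dots,j_m}
 [\,w\circ\gamma_{j_1}\circ\dots\circ\gamma_{j_m}\,].
\]
For large $m$, by uniform continuity, each function on the right is at
distance less than $1$ from one of its own values. It therefore has the class
of a constant projection or a constant unitary.
\end{proof}

\begin{thm}\label{thm:general}
Let $\gamma$ be a self-similar map with exactly $d$ branched points,
$1\le d<\infty$, and let $t$ act on $\KK_0(\F)$ by $\beta$. Then $\KK_0(\F)$
is a free $\Z[t]$-module of rank $d$, with a basis containing $[1]$. Moreover
$\KK_1(\F)=0$.
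\end{thm}

\begin{proof}
Consider the six-term sequence of $0\to\I\to\F\to{\rm C}(B_\gamma)\to0$. By
Lemma \ref{lem:corner}, the map $\KK_i(\I)\to\KK_i(\F)$ is identified with
$\beta$, which is injective by Lemma \ref{lem:lambda}. So the boundary maps
vanish. Hence $\beta$ is bijective on $\KK_1(\F)$, and
\begin{equation}\label{eq:exact}
 0\longrightarrow\KK_0(\F)\overset{\beta}{\longrightarrow}\KK_0(\F)
 \overset{\varepsilon_*}{\longrightarrow}\Z^d\longrightarrow0
\end{equation}
is exact. On $\KK_1(\F)$ the map $\lambda_*=\beta^{-1}$ is injective, and
every element is annihilated by one of its powers. Thus $\KK_1(\F)=0$.

Let $L$ be the kernel of $\lambda_*$ on $\KK_0(\F)$. Since
$\lambda_*\beta={\rm id}$, we have $\KK_0(\F)=L\oplus\beta(\KK_0(\F))$, and
$\varepsilon_*$ maps $L$ isomorphically onto $\Z^d$. The element
$g=(1-N\beta)[1]$ lies in $L$, and
$\varepsilon_*(g)=\varepsilon_*[1]=(1,\dots,1)$. So $g$ extends to a basis
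$g,g_2,\dots,g_d$ of $L$. Put $g_1=[1]$. In the telescoping sum
\[
 x=\sum_{k=0}^{m-1}\beta^k(1-\beta\lambda_*)\lambda_*^k(x)
 +\beta^m\lambda_*^m(x),
\]
each $(1-\beta\lambda_*)\lambda_*^k(x)$ lies in $L$, and
$\lambda_*^m(x)\in\Z g_1$ for a suitable $m$. As $g=(1-Nt)g_1$, the elements
$g_1,\dots,g_d$ generate $\KK_0(\F)$ over $\Z[t]$.

Suppose that $\sum_l f_l(t)g_l=0$. The elements $\varepsilon_*(g_l)$ form a
basis of $\Z^d$, so \eqref{eq:exact} gives $f_l(0)=0$ for all $l$. Since
$\beta$ is injective, we may divide the relation by $t$ and repeat. Hence all
$f_l$ are zero.
\end{proof}

\subsection{Sierpinski gasket case}
The self-similar map on the Sierpinski gasket considered in \cite{KW1} and
\cite{KW4} has three branched points, the midpoints of the sides of the
triangle. Theorem \ref{thm:general} gives
\[
 \KK_0(\F^{(\infty)})\cong\Z[t]^3,\qquad \KK_1(\F^{(\infty)})=0,
\]
with $\beta$ acting as multiplication by $t$. This evaluates the inductive
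limit by which $\KK_0$ is described in \cite{KW4}.

\begin{rem}
The arXiv version of \cite{KW4} states that
$\KK_1(\F^{(\infty)})\cong\Z^\infty$ for the gasket, taking the connecting
maps between the groups $\KK_1(\F^{(n)})$ to be isomorphisms. Theorem
\ref{thm:general} shows instead that every class in $\KK_1(\F^{(n)})$ vanishes
in a later finite core. This does not affect the results of \cite{KW4} on the
tent map.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Br} L. G. Brown, \emph{Stable isomorphism of hereditary subalgebras
of \cst-algebras}, Pacific J. Math. \textbf{71} (1977), 335--348.

\bibitem{Cu} J. Cuntz, \emph{Simple \cst-algebras generated by isometries},
Comm. Math. Phys. \textbf{57} (1977), 173--185.

\bibitem{Hu} J. B. Hume, \emph{The K-theory of the \cst-algebras associated to
rational functions}, arXiv:2307.13420.

\bibitem{KW1} T. Kajiwara and Y. Watatani, \emph{\cst-algebras associated with
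self-similar sets}, J. Operator Theory \textbf{56} (2006), 225--247.

\bibitem{KW2} T. Kajiwara and Y. Watatani, \emph{Traces on cores of
\cst-algebras associated with self-similar maps}, Ergodic Theory Dynam.
Systems \textbf{34} (2014); arXiv:1204.5836.

\bibitem{KW3} T. Kajiwara and Y. Watatani, \emph{Ideals of the core of
\cst-algebras associated with self-similar maps}, J. Operator Theory
\textbf{75} (2016); arXiv:1306.1878.

\bibitem{KW4} T. Kajiwara and Y. Watatani, \emph{Dimension groups for
self-similar maps and matrix representations of the cores of the associated
\cst-algebras}, Canad. J. Math., published online 2020; arXiv:1803.08733.

\bibitem{Ka} T. Katsura, \emph{On \cst-algebras associated with
\cst-correspondences}, J. Funct. Anal. \textbf{217} (2004), 366--401.

\bibitem{Kr} W. Krieger, \emph{On dimension functions and topological Markov
chains}, Invent. Math. \textbf{56} (1980), 239--250.

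\bibitem{Ma} K. Matsumoto, \emph{Dimension groups for subshifts and simplicity
of the associated \cst-algebras}, J. Math. Soc. Japan \textbf{51} (1999),
679--698.

\bibitem{Ne} V. Nekrashevych, \emph{\cst-algebras and self-similar groups},
J. Reine Angew. Math. \textbf{630} (2009), 59--123.

\bibitem{Pa} W. L. Paschke, \emph{K-theory for actions of the circle group on
\cst-algebras}, J. Operator Theory \textbf{6} (1981), 125--133.

\bibitem{Pi} M. V. Pimsner, \emph{A class of \cst-algebras generalizing both
Cuntz--Krieger algebras and crossed products by $\Z$}, Fields Inst. Commun.
\textbf{12}, Amer. Math. Soc., 1997, 189--212.

\bibitem{RLL} M. R{\o}rdam, F. Larsen and N. J. Laustsen, \emph{An
Introduction to K-Theory for \cst-Algebras}, Cambridge University Press, 2000.

\bibitem{Sc} C. P. Schafhauser, \emph{Cuntz--Pimsner algebras, crossed
products, and K-theory}, arXiv:1503.00606.

\end{thebibliography}

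\end{document}
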